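\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\conv}{conv}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}

\title{Faces of FFLV polytopes and the range of Dynkin locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Feigin and Makhlin showed that the vertices of an FFLV polytope are local with respect to the Dynkin diagram. We determine how far this property extends. First, we prove it for faces of every dimension and for the marked chain-order polytopes of every finite poset. Then we prove a converse: a Minkowski additive family of lattice polytopes realizing the characters of $\mathfrak{sl}_n$ has local vertices only if it consists of marked chain-order polytopes of the Gelfand--Tsetlin poset. There are exactly $n!\,2^{\binom{n-2}{2}-1}$ such families. Finally, we show that in types $D$ and $E$ no family of this kind has local vertices.
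\end{abstract}

\maketitle

\section*{Introduction}
This paper is about a property of the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytopes, whose integer points label bases in the irreducible representations of $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$ \cite{FFL1,FFL2}. The polytope of a dominant weight $\sum a_k\om_k$ is a Minkowski sum $\sum a_kP_k$, with one summand for each node of the Dynkin diagram. Feigin and Makhlin \cite[Theorem 1.1]{FM1} proved that a sum of vertices $v_k\in P_k$ is a vertex of $\sum P_k$ as soon as each $v_k+v_{k+1}$ is a vertex of $P_k+P_{k+1}$. This mirrors the fact that a flag is defined by incidences between consecutive subspaces. One may therefore ask whether the same locality holds for all faces, and for every Minkowski additive family of polytopes that realizes the characters of a simple Lie algebra.

We show that the first question has a positive answer and the second a negative one, and we find all the local families in the simply laced types. Section~\ref{defsec} contains the definitions and the statements. Section~\ref{facesec} proves locality for all faces of all marked chain-order polytopes. Section~\ref{modelsec} attaches weights to these polytopes in the case of the Gelfand--Tsetlin poset, and Section~\ref{classsec} shows that type $A$ has no other local families. Types $D$ and $E$ are treated in Section~\ref{Dsec}.

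FFLV and Gelfand--Tsetlin polytopes were recognized as marked poset polytopes in \cite{ABS}, and the marked chain-order polytopes of \cite{FF,FFLP} interpolate between the two. The faces of marked order polytopes are described in \cite{P}, the vertices of certain generic deformations in \cite{FFLP}, and face numbers are compared in \cite{Fo}. We know of no earlier extension of the locality theorem to higher faces, and of no converse to it.

Three ingredients come from earlier work. Lemma~\ref{straight} is the straightening law of Hibi \cite{H} and Hibi--Li \cite{HL}, as extended in \cite{FM2}. Section~\ref{modelsec} is a reformulation of Makhlin's pipe dream construction \cite{M} of toric degenerations first obtained by Fujita \cite{Fu}. The use of three-term relations on the hexagonal faces of the permutohedron is familiar from tropical flag varieties, see \cite{JLLO}. We prove what we need of each.

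\section{Definitions and results}\label{defsec}

Let $Q$ be a finite poset with two disjoint subsets $Q^*$ and $C$. For an order ideal $J\subset Q$ let $\chi(J)\in\mathbb R^Q$ be the indicator vector of
$$(J\setminus C)\cup\max J,$$
where $\max J$ is the set of maximal elements of $J$. Fix order ideals $K_1\subsetneq\dots\subsetneq K_r$ of $Q^*$. Let $\cJ_k$ be the set of order ideals $J\subset Q$ with $J\cap Q^*=K_k$, and put
$$P_k=\conv\{\chi(J):J\in\cJ_k\}.$$
A \emph{marked chain-order polytope} is a sum $P=a_1P_1+\dots+a_rP_r$ with all $a_k>0$. For the equivalent definition by inequalities see \cite[Theorem 2.8]{FFP} and \cite[\S3.5]{FM2}.

\begin{example}\label{GTex}
The \emph{Gelfand--Tsetlin poset} is $Q=\{(i,j):1\le i\le j\le n\}$, ordered componentwise. Take the diagonal for $Q^*$ and let $K_k=\{(1,1),\dots,(k,k)\}$, $1\le k\le n-1$. The diagonal coordinates are constant on $P$. For $C=Q\setminus Q^*$ the polytope $P$ is the type $A$ FFLV polytope of $\la=\sum a_k\om_k$, and for $C=\varnothing$ it is the Gelfand--Tsetlin polytope. The poset $\{(i,j):1\le i\le j\le 2n+1-i\}$, with $1\le k\le n$, gives the type $C$ polytopes in the same way. For a singular $\la$ one omits the $K_k$ with $a_k=0$.
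\end{example}

Our first result is as follows. All faces are assumed to be nonempty.

\begin{theorem}\label{faces}
Let $P=a_1P_1+\dots+a_rP_r$, $r\ge2$, be a marked chain-order polytope and let $F_k$ be a face of $P_k$ for each $k$. Then $F=a_1F_1+\dots+a_rF_r$ is a face of $P$ if and only if $F_k+F_{k+1}$ is a face of $P_k+P_{k+1}$ for all $1\le k\le r-1$. In this case
$$\dim F=\sum_{k=1}^{r-1}\dim(F_k+F_{k+1})-\sum_{k=2}^{r-1}\dim F_k.$$
\end{theorem}

Theorem 1.1 of \cite{FM1} is the case in which the $F_k$ are points and $P$ is the type $A$ FFLV polytope of a regular weight. For a singular weight, \cite{FM1} obtains the vertices from those for a regular one. Theorem~\ref{faces} applies directly, and involves only consecutive nodes in the support of the weight.

To state the converse, let $\mathfrak g$ be a complex simple Lie algebra with fundamental weights $\om_k\in\mathfrak h^*_{\mathbb R}$ and irreducible modules $L_\la$. A \emph{model} for $\mathfrak g$ consists of a linear map $\wt:\mathbb R^N\to\mathfrak h^*_{\mathbb R}$ and finite sets $\Pi_\la\subset\mathbb Z^N$, one for each dominant integral weight, such that
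\begin{enumerate}[label=\arabic*)]
\item $\sum_{x\in\Pi_\la}e^{\wt(x)}$ is the character of $L_\la$;
\item $\Pi_\la+\Pi_\mu\subset\Pi_{\la+\mu}$ and $\conv\Pi_\la+\conv\Pi_\mu=\conv\Pi_{\la+\mu}$.
\end{enumerate}
We write $P_k=\conv\Pi_{\om_k}$. Every Minkowski additive family of lattice polytopes whose integer points give the characters is a model. (If weights depend linearly on the pair $(x,\la)$, as for FFLV bases, one appends $\la$ to the coordinates.) Every toric initial ideal of the Pl\"ucker ideal of the complete flag variety also gives a model, whether or not it is normal.

An \emph{isomorphism} of models is a family of weight preserving bijections $\Pi_\la\to\Pi'_\la$ compatible with addition. It extends to a linear isomorphism between the spans of the pairs $(x,\la)$, $x\in\Pi_\la$, so it identifies the polytopes and their Minkowski decompositions.

A model is \emph{local} if the following holds. Whenever vertices $v_k\in P_k$ are such that $v_k+v_l$ is a vertex of $P_k+P_l$ for all adjacent nodes $k,l$ of the Dynkin diagram, the point $\sum v_k$ is a vertex of $\sum P_k$.

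Let $\xi\in\mathfrak h^*_{\mathbb R}$, and suppose that the simple roots orthogonal to the dominant conjugate of $\xi$ form a connected subdiagram $Z$. Let $\Pi_\la^\xi\subset\Pi_\la$ be the set on which $(\xi,\wt(x))$ is maximal. Its weights are those of an irreducible module over the Levi subalgebra with roots orthogonal to $\xi$. Hence the sets $\Pi^\xi_\la$ with $\la$ supported on $Z$ form a model of type $Z$, once weights are projected to the span of these roots. We call it the \emph{Levi face} given by $\xi$.

In Section~\ref{modelsec} we turn the polytopes of the Gelfand--Tsetlin poset into a model for $\mathfrak{sl}_n$, for every choice of $C$. The weight map depends on an additional permutation $w\in S_n$. We call these the \emph{chain-order models}.

\begin{theorem}\label{classA}
For a model for $\mathfrak{sl}_n$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
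\item The model is local.
\item A sum of faces $F_k\subset P_k$ is a face of $\sum P_k$ whenever $F_k+F_{k+1}$ is a face of $P_k+P_{k+1}$ for all $k$.
\item All Levi faces of type $A_3$ are local.
\item The model is isomorphic to a chain-order model.
\end{enumerate}
Up to isomorphism there are exactly $n!\,2^{\binom{n-2}{2}-1}$ local models for $\mathfrak{sl}_n$.
\end{theorem}

\begin{example}
For $n=4$ there are $24$ local models: the Gelfand--Tsetlin and the FFLV polytopes, each with $12$ inequivalent weight maps. For a regular weight they have $40$ and $42$ vertices. Table 1 of \cite{BLMM} contains a toric initial ideal whose polytope has $43$ vertices. Its model is therefore not local.
\end{example}

\begin{theorem}\label{classD}
The Lie algebras of types $D_n$ $(n\ge4)$, $E_6$, $E_7$ and $E_8$ have no local models.
\end{theorem}

\begin{remark}
Models of type $D_4$ do exist: the essential signatures of \cite{G} form one. Theorems~\ref{classA} and~\ref{classD} classify local models for all simply laced $\mathfrak g$. We do not classify them in the remaining types, where the type $C$ FFLV polytopes are an example.
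\end{remark}

\section{The set of all faces}\label{facesec}

We recall some standard facts about a Minkowski sum of arbitrary polytopes. A sum $\sum a_kF_k$ of faces is a face of $\sum a_kP_k$ if and only if one linear functional has $F_k$ as its set of maxima on $P_k$ for all $k$. This condition does not depend on the $a_k>0$ and passes to any subset of the summands. When it holds,
\begin{equation}\label{unique}
p_k\in P_k\ \text{ and }\ \sum p_k\in\sum F_k\quad\Longrightarrow\quad p_k\in F_k\ \text{ for all }k.
\end{equation}
In particular, a vertex of a sum has only one decomposition. It remains to prove the ``if'' part of Theorem~\ref{faces} and the dimension formula, and we may take all $a_k=1$.

\begin{lemma}\label{straight}
For order ideals $I,J\subset Q$ there is an order ideal $I*J$ such that $(I*J)\setminus C=(I\cap J)\setminus C$ and $\chi(I)+\chi(J)=\chi(I*J)+\chi(I\cup J)$.
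\end{lemma}
\begin{proof}
An element of $I\setminus J$ is maximal in $I$ exactly when it is maximal in $I\cup J$, and similarly for $J\setminus I$. An element of $I\cap J$ is maximal in $I\cup J$ exactly when it is maximal in both $I$ and $J$. So $\chi(I)+\chi(J)-\chi(I\cup J)$ is the indicator vector of
$$X=\bigl((I\cap J)\setminus C\bigr)\cup\bigl(I\cap J\cap(\max I\cup\max J)\bigr).$$
Let $I*J\subset I\cap J$ be the ideal generated by $X$. It has the same elements outside $C$ as $X$ does. Its maximal elements lie in $X$, and all elements of $X\cap C$ are maximal in it. Hence $\chi(I*J)$ is the indicator vector of $X$.
\end{proof}

We say that the ideals in $\cJ_k$ have \emph{level} $k$. A \emph{word} is a sequence $(J_1,\dots,J_m)$ of such ideals with weakly increasing levels, and its \emph{sum} is $\sum\chi(J_i)$. A \emph{move} replaces two neighbouring terms of a word without changing their levels or the sum.

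\begin{lemma}\label{sort}
Two words with the same levels and the same sum are connected by moves. Among all such words exactly one satisfies $J_1\subset\dots\subset J_m$.
\end{lemma}
\begin{proof}
If $J_i\not\subset J_{i+1}$, replace these two terms by $J_i*J_{i+1}$ and $J_i\cup J_{i+1}$. This is a move, because the $K_k$ are nested and $Q^*\cap C=\varnothing$. It increases $(|J_m|,\dots,|J_1|)$ lexicographically, so after finitely many steps we have $J_1\subset\dots\subset J_m$. Now $J_m$ is the ideal generated by the support of the sum. Subtracting $\chi(J_m)$ and repeating, we recover the whole word from its sum and length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faces}]
Suppose that each $F_k+F_{k+1}$ is a face. An \emph{$F$-word} is a word in which every level occurs and every term $J$ of level $k$ has $\chi(J)\in F_k$. Neighbouring terms of an $F$-word have equal or consecutive levels. By \eqref{unique}, applied to $F_k+F_k$ or to $F_k+F_{k+1}$, a move takes an $F$-word to an $F$-word.

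Choose a rational point $p_k$ in the relative interior of each $F_k$. Let $G=\sum G_k$, with $G_k$ a face of $P_k$, be the face of $P$ containing $p=\sum p_k$ in its relative interior. By \eqref{unique} we have $p_k\in G_k$, so $F_k\subset G_k$. The relative interior of $G$ is the sum of those of the $G_k$, so $p=\sum q_k$ with $q_k$ in the relative interior of $G_k$. Such tuples $(q_k)$ form an open subset of a rational affine space, and we take a rational one.

For a suitable $m$, the points $mp_k$ and $mq_k$ are sums of $m$ vertices of $F_k$ and of $G_k$ respectively. This gives two words with the same levels and the same sum $mp$. The first is an $F$-word, so by Lemma~\ref{sort} the second is too. Thus $q_k\in F_k$, whence $G_k=F_k$ and $F=G$.

Let $U_k$ be the linear space parallel to $F_k$. The dimension formula follows once we know that the sequence
$$0\to\bigoplus_{k=1}^{r-1}(U_k\cap U_{k+1})\xrightarrow{\ \partial\ }\bigoplus_{k=1}^rU_k\to\sum_{k=1}^rU_k\to0$$
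is exact, where $\partial(u_1,\dots,u_{r-1})=(u_1,u_2-u_1,\dots,-u_{r-1})$. Only the middle term needs an argument. Take rational $z_k\in U_k$ with $\sum z_k=0$. After scaling, each $z_k$ is a difference of two sums of $m\ge1$ vertices of $F_k$. We get two $F$-words with the same sum, and they are connected by moves through $F$-words. Assign to a word the $r$-tuple of its sums over the individual levels. Each of these moves changes the tuple by an element of the image of $\partial$. Hence $(z_k)$ lies in this image.
\end{proof}

\section{Chain-order models}\label{modelsec}

Let $\mathfrak g=\mathfrak{sl}_n$, let $\ve_1,\dots,\ve_n$ be the weights of $L_{\om_1}$, and let $Q$ be the Gelfand--Tsetlin poset. Write $[n]=\{1,\dots,n\}$.

Consider sequences $\sigma=(\sigma_1,\dots,\sigma_{n-1})$ in which $\sigma_i$ is a linear order on $[n]\setminus A_{i-1}$. Here $A_0=\varnothing$ and $A_i=A_{i-1}\cup\{s_i\}$, where $s_i$ is the greatest element of $\sigma_i$. We call $\sigma$ \emph{admissible} if, for $i\le n-2$, the $\sigma_i$-greatest element of a triple in $[n]\setminus A_i$ is never its $\sigma_{i+1}$-least element.

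For $\varnothing\ne I\subsetneq[n]$ and $1\le i\le|I|$, let $l_i$ be the $\sigma_i$-greatest element of $I\setminus\{l_1,\dots,l_{i-1}\}$. By induction this set is disjoint from $A_{i-1}$, so $l_i$ is well defined. With $E_{i,a}$ the matrix units of size $(n-1)\times n$, put
$$x_I^\sigma=\sum_{i=1}^{|I|}E_{i,l_i},\qquad\wt(E_{i,a})=\ve_a.$$
For $\la=\sum a_k\om_k$ let $\Pi^\sigma_\la$ be the set of sums of points $x_I^\sigma$ having $a_k$ terms with $|I|=k$ for each $k$. We denote this family of sets by $\cM^\sigma$.

Now fix $C\subset Q\setminus Q^*$ and $w\in S_n$. Put $c(1,j)=w(j)$. For $1\le i\le n-1$ put $u(i,i)=c(i,i)$ and, for $i<j\le n$,
$$\bigl(u(i,j),\,c(i+1,j)\bigr)=\begin{cases}\bigl(u(i,j-1),\,c(i,j)\bigr)&\text{if }(i,j)\in C,\\ \bigl(c(i,j),\,u(i,j-1)\bigr)&\text{if }(i,j)\notin C.\end{cases}$$
Let $\sigma_i$ be the order $c(i+1,i+1)<\dots<c(i+1,n)<u(i,n)$.

\begin{lemma}\label{adm}
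The sequences $\sigma$ obtained from pairs $(C,w)$ are exactly the admissible ones. Their number is $n!\,2^{\binom{n-1}2}$.
\end{lemma}
\begin{proof}
Row $i$ of the recursion rearranges the list $c(i,i),\dots,c(i,n)$ into $\sigma_i$. At step $j$ it outputs $u(i,j-1)$ or $c(i,j)$. These are the two earliest entries not yet output, and the choice is made freely by $C$. A list of length $m$ has $2^{m-1}$ rearrangements of this kind, namely those in which no entry is placed ahead of two entries that preceded it. For $i\ge2$ the input list is $\sigma_{i-1}$ without $s_{i-1}$, so this is the admissibility condition. Finally, $\sigma_1$ can be made arbitrary by the choice of $w$.
\end{proof}

The coordinate $(n,n)$ vanishes on all the $P_k$, and we discard it. Define a linear map $\varphi$ on the remaining basis vectors by
$$\varphi(e_{i,i})=E_{i,c(i,i)},\qquad\varphi(e_{i,j})=E_{i,c(i,j)}-E_{i,u(i,j-1)}\quad(i<j).$$
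Since $u(i,j-1)$ is one of the $c(i,j')$ with $j'<j$, this map is triangular and injective.

\begin{proposition}[cf.\ \cite{M}]\label{pipe}
The map $\varphi$ sends $\{\chi(J):J\in\cJ_k\}$ onto $\{x_I^\sigma:|I|=k\}$, and $\cM^\sigma$ is a model.
\end{proposition}
\begin{proof}
An ideal $J\in\cJ_k$ consists of the pairs $(i,j)$ with $i\le k$ and $i\le j\le j_i$, for some $n\ge j_1\ge\dots\ge j_k\ge k$. The sum of $\varphi(e_{i,j'})$ over all $j'\le j$ with $(i,j')\notin C$ telescopes to $E_{i,u(i,j)}$. Hence $\varphi(\chi(J))=\sum_{i\le k}E_{i,l_i}$, where $l_i=u(i,j_i)$ if $i<k$ and $j_i=j_{i+1}$, and $l_i=c(i,j_i)$ otherwise.

Fix $i<k$. For every $m$, both $u(m,j)$ and $c(m+1,j)$ are among the $c(m,j')$ with $j'\le j$. Therefore $l_{i+1},\dots,l_k$ lie in $\{c(i+1,j):j\le j_{i+1}\}$, which is an initial segment of $\sigma_i$. The element $l_i$ is not in this segment, being either $u(i,j_{i+1})$ or $c(i,j_i)$ with $j_i>j_{i+1}$. Thus $\varphi(\chi(J))=x^\sigma_I$ for $I=\{l_1,\dots,l_k\}$. As $\varphi\circ\chi$ is injective and $|\cJ_k|=\binom nk$, the first claim follows.

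By Lemma~\ref{sort}, $|\Pi^\sigma_\la|$ is the number of increasing words with $a_k$ terms of level $k$. Adding the indicator functions of the ideals identifies these words with the Gelfand--Tsetlin patterns of $\la$. So $|\Pi^\sigma_\la|=\dim L_\la$.

Realize $L_\la$ as the span of the products of minors $\det(z_{i,a})_{i\le|I|,\,a\in I}$ having $a_k$ factors of size $k$. Order the variables so that earlier rows are greater and the order in row $i$ extends $\sigma_i$. In the resulting lexicographic order, $x_I^\sigma$ is the leading exponent of the minor with column set $I$. Thus each $x\in\Pi^\sigma_\la$ is the leading exponent of a vector of weight $\wt(x)$ in $L_\la$. These vectors are linearly independent, so they form a basis. This proves condition 1) in the definition of a model, and 2) is clear.
\end{proof}

The \emph{chain-order model} of $(C,w)$ is the preimage of $\cM^\sigma$ under $\varphi$. Its polytopes are those of Example~\ref{GTex}. By Lemma~\ref{adm}, the chain-order models are, up to isomorphism, the $\cM^\sigma$ with $\sigma$ admissible.

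\section{Local models in type $A$}\label{classsec}

We begin with two facts that hold in every type.

\begin{lemma}\label{dim}
In any model, $\dim\sum_{k\in Y}P_k$ is the number of positive roots whose support meets the set of nodes $Y$.
\end{lemma}
\begin{proof}
Let $d$ be this dimension and $\la=\sum_{k\in Y}\om_k$. The set $\Pi_{m\la}$ contains all sums of $m$ points of $\Pi_\la$ and consists of integer points of $m\conv\Pi_\la$. So its size has order $m^d$. Now compare with the Weyl dimension formula.
\end{proof}

\begin{lemma}\label{levi}
Every Levi face of a local model is local.
\end{lemma}
\begin{proof}
The polytopes $P_k^\xi=\conv\Pi^\xi_{\om_k}$ are faces of the $P_k$ cut out by one functional. So a sum of vertices of some of the $P_k^\xi$ is a vertex of the sum of these faces exactly when it is a vertex of the sum of the corresponding $P_k$. For $k\notin Z$ the face $P_k^\xi$ is a point. Adding these points to a tuple of vertices that satisfies the conditions for the edges of $Z$, we get a tuple that satisfies them for all edges. Its sum is a vertex, and the lemma follows.
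\end{proof}

Fix a model for $\mathfrak{sl}_n$. For $\varnothing\ne I\subsetneq[n]$ let $x_I\in\Pi_{\om_{|I|}}$ be the point of weight $\sum_{a\in I}\ve_a$, and put $x_\varnothing=0$. We abbreviate $A\cup\{a,b\}$ to $Aab$, and so on. Maximizing $(\xi,\wt(x))$ for a suitable generic $\xi$ shows that $x_I$ is a vertex of $P_{|I|}$, and that $x_I+x_J$ is a vertex of $P_{|I|}+P_{|J|}$ when $I\subset J$.

For disjoint $A,S\subset[n]$ with $|S|\ge2$, the points $x_{A\cup B}$ with $\varnothing\ne B\subsetneq S$ are the fundamental points of a Levi face, which we denote by $[A,S]$. It is given by any $\xi$ that is constant on $S$, larger on $A$, smaller elsewhere and otherwise generic.

\begin{lemma}\label{hex}
Let $T$ be a triple disjoint from $A$. Exactly two of the three points $x_{Aa}+x_{A\cup T\setminus a}$, $a\in T$, coincide. The third is a vertex of $P_{|A|+1}+P_{|A|+2}$.
\end{lemma}
\begin{proof}
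Passing to $[A,T]$, we may assume that $n=3$. The zero weight of $L_{\om_1+\om_2}$ has multiplicity $2$, so two of the points coincide, say $x_b-x_c=x_{ab}-x_{ac}$. Since $\dim(P_1+P_2)=3$, the vectors $x_b-x_c$, $x_a-x_b$ and $x_{bc}-x_{ab}$ are linearly independent. A functional taking the values $0,1,1$ on them is maximized on $P_1$ only at $x_a$, and on $P_2$ only at $x_{bc}$. So $x_a+x_{bc}$ is a vertex, and it has no other decomposition.
\end{proof}

Let $h(A,T)\in T$ be the element that gives the vertex. Thus
\begin{equation}\label{three}
h(A,abc)=a\quad\Longleftrightarrow\quad x_{Ab}-x_{Ac}=x_{Aab}-x_{Aac}.
\end{equation}

\begin{lemma}\label{four}
Let $|S|=4$ and suppose that $[A,S]$ is local. Then the eight elements $h(A,S\setminus q)$ and $h(Aq,S\setminus q)$, $q\in S$, take exactly two values $a,b$. If $S=\{a,b,c,d\}$, then
$$h(A,abc)=h(A,abd),\qquad h(Ad,abc)=h(Ac,abd).$$
\end{lemma}
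\begin{proof}
We may assume that $n=4$. The zero weight of $L_{\om_1+\om_3}$ has multiplicity $3$, so $x_c+x_{S\setminus c}=x_d+x_{S\setminus d}$ for some $c\ne d$. This point is not a vertex of $P_1+P_3$. By locality, there is no pair $J$ for which both $x_c+x_J$ and $x_J+x_{S\setminus c}$ are vertices. If $h(\varnothing,cij)=c$, then $J=\{i,j\}$ is such a pair. If $h(q,S\setminus q)=c$, then $J=\{q,c\}$ is one. So $c$ is not a value of $h$, and likewise $d$ is not. The other two elements are values, since $h(\varnothing,acd)=a$ and $h(\varnothing,bcd)=b$.

Suppose that $h(\varnothing,abc)\neq h(\varnothing,abd)$, say the first is $a$ and the second is $b$. By \eqref{three}, the vectors $x_b-x_c$, $x_a-x_d$ and $x_c-x_d$ are all parallel to $P_2$. Then $\dim(P_1+P_2)=\dim P_2$, contrary to Lemma~\ref{dim}. The second equality follows in the same way, with the points $x_{S\setminus q}$ of $P_3$ in place of the $x_q$.
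\end{proof}

\begin{lemma}\label{order}
Suppose that all Levi faces of type $A_3$ are local. Then there are exactly two linear orders on $[n]$ such that $h(\varnothing,T)=\min T$ for all triples $T$. Fix one, with greatest element $s$. If $\varnothing\ne I\subsetneq[n]$ and $a=\max I$, then
\begin{equation}\label{rec}
x_I-x_{(I\setminus a)\cup s}=x_a-x_s.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{four}, an order with the required property exists on every subset with at most four elements. Write $a\to b$ if $h(\varnothing,aby)=a$ for some $y$. We cannot have both $a\to b$ and $b\to a$, because the two triples involved lie in such a subset. Suppose that $a\to b$ and $b\to c$, with $h(\varnothing,bcy)=b$. Then $a\notin\{b,c,y\}$. The least element of $\{a,b,c,y\}$, in an order on this subset as above, is $a$ or $b$. It is not $b$, as this would give $b\to a$. So $a\to c$.

Thus $\to$ is a strict partial order, and any linear extension has the required property. The function $h$ determines the least element of every subset with at least three elements. So the order is unique up to swapping its two greatest elements, and this swap is always allowed.

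Next we show, by induction on $|A|$, that $h(A,T)=\min T$ whenever all elements of $A$ are less than all elements of $T$. Let $p=\max A$, $A'=A\setminus p$ and $T=\{b<c<d\}$. By induction $h(A',pbc)=p$ and $h(A',T)=b$. So $p$ and $b$ are the two values in Lemma~\ref{four} for $[A',Tp]$, and $h(A,T)=b$.

Equation \eqref{rec} is trivial if $a=s$ or $|I|=1$. Otherwise write $I=Aba$, where $b$ is the second greatest element of $I$. Then $h(A,bas)=b$, so $x_I-x_{Abs}=x_{Aa}-x_{As}$ by \eqref{three}. We conclude by induction on $|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classA}]
Theorem~\ref{faces} gives (iv)$\Rightarrow$(ii), the implication (ii)$\Rightarrow$(i) is trivial, and Lemma~\ref{levi} gives (i)$\Rightarrow$(iii).

Assume (iii). Call a sequence $\sigma$ \emph{adapted} to the model if, for each $i$ and each triple $T\subset[n]\setminus A_{i-1}$, the element $h(A_{i-1},T)$ is the $\sigma_i$-least element of $T$. Applying Lemma~\ref{order} in turn to the faces $[A_{i-1},[n]\setminus A_{i-1}]$, we find that there are exactly $2^{n-1}$ adapted sequences.

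An adapted sequence is admissible. Indeed, let $a,b,c\notin A_i$ with $a<b<c$ in $\sigma_i$. The two values in Lemma~\ref{four} for $[A_{i-1},abcs_i]$ are $a$ and $b$, so $h(A_i,abc)\ne c$.

Fix an adapted $\sigma$. Define a linear map $g$ by $g(E_{i,a})=x_{A_{i-1}a}-x_{A_{i-1}}$ for $a\notin A_{i-1}$. Let $\varnothing\ne B\subsetneq[n]\setminus A_{i-1}$, and let $a$ be its $\sigma_i$-greatest element. Equation \eqref{rec} for $[A_{i-1},[n]\setminus A_{i-1}]$ can be written as
$$x_{A_{i-1}\cup B}-x_{A_{i-1}}=g(E_{i,a})+\bigl(x_{A_i\cup(B\setminus a)}-x_{A_i}\bigr).$$
Starting from $i=1$, $B=I$ and iterating, we get $x_I=g(x_I^\sigma)$ for all $I$. Hence $g$ maps $\Pi_\la^\sigma$ into $\Pi_\la$ and preserves weights. It maps the sum of the fundamental polytopes of $\cM^\sigma$ onto $\sum P_k$, and by Lemma~\ref{dim} these two sums have the same dimension. So $g$ is injective on the linear space parallel to the first sum, and therefore on each $\Pi^\sigma_\la$. Since $|\Pi^\sigma_\la|=|\Pi_\la|$, it is an isomorphism of models. This proves (iv).

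It remains to count. An admissible $\sigma$ is adapted to $\cM^\sigma$: if $A=A_{i-1}$ and $a<b<c$ in $\sigma_i$, then
$$x^\sigma_{Ab}-x^\sigma_{Ac}=E_{i,b}-E_{i,c}=x^\sigma_{Aab}-x^\sigma_{Aac}.$$
Isomorphic models have the same function $h$. So a local model is isomorphic to $\cM^\sigma$ exactly when $\sigma$ is adapted to it. By Lemma~\ref{adm}, the number of isomorphism classes is $n!\,2^{\binom{n-1}2}/2^{n-1}=n!\,2^{\binom{n-2}2-1}$.
\end{proof}

\section{Applications to types $D$ and $E$}\label{Dsec}

By Lemma~\ref{levi}, it suffices to prove Theorem~\ref{classD} for $D_4$. Suppose that we are given a local model of this type. We first use Lemma~\ref{four} to find many linear relations among its points, and then contradict two weight multiplicities.

We realize the roots of $D_4$ in $\mathbb R^4$ as the vectors $\pm2e_i$ and $\pm e_1\pm e_2\pm e_3\pm e_4$. The central node is labelled $0$ and the others $1,2,3$. Throughout this section $\{i,j,m\}=\{1,2,3\}$. The set of weights of $L_{\om_m}$ is
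$$V_m=\{\pm e_m\pm e_4,\ \pm e_i\pm e_j\},$$
and we put $V=V_1\cup V_2\cup V_3$. For $p\in V_m$, respectively for a root $p$, let $x(p)$ be the point of weight $p$ in $\Pi_{\om_m}$, respectively in $\Pi_{\om_0}$. The set $\Pi_{\om_0}$ also has four points of weight zero. By Lemma~\ref{dim},
$$\dim P_m=6,\qquad\dim P_0=9,\qquad\dim(P_0+P_m)=10.$$
An automorphism of the root system turns a local model into a local model, possibly relabelling the nodes. We use this for normalizations.

Call $u,v\in V$ \emph{neighbours} if $(u,v)=1$. For $v\in V$, the Levi face given by $\xi=v$ has type $A_3$. The weights of its fundamental points are the eight neighbours of $v$ and the six roots $\alpha$ with $(\alpha,v)=2$. For neighbours $u,v$, the Levi face given by $u+v$ has type $A_2$, and its six fundamental points are those common to the faces of $u$ and $v$.

We say that a Levi face is \emph{flat} along a root $\beta$ if $x(p)-x(p-\beta)$ is the same for all pairs $x(p),x(p-\beta)$ of its fundamental points. By Lemma~\ref{hex}, the face of $u+v$ is flat along exactly one root $\rho(u,v)$ orthogonal to $u$ and $v$. Here and below, $\rho$ and $\theta$ denote roots up to sign. By the same lemma, the two fundamental points of this face with weights orthogonal to $\rho(u,v)$ add up to a vertex.

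\begin{lemma}\label{rules}
For each $v\in V$ there is a root $\theta(v)\perp v$ such that the following hold for all neighbours $u,u'$ of $v$.
\begin{enumerate}[label=(\alph*)]
\item The face of $v$ is flat along $\theta(v)$.
\item $\rho(u,v)\not\perp\theta(v)$. If $u\perp\theta(v)$, then $\rho(u,v)=\theta(v)$.
\item If $\rho(u,v)=\rho(u',v)$ and $u'\notin\{u,v-u\}$, then this root is $\theta(v)$.
\item The reflection $R$ in $\theta(v)$ satisfies $\rho(Ru,v)=R\rho(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard the face of $v$ as a local model for $\mathfrak{sl}_4$, with $S=\{a,b,c,d\}$ as in Lemma~\ref{four}, and put $\theta(v)=\ve_c-\ve_d$. By \eqref{three},
$$x_c-x_d=x_{ac}-x_{ad}=x_{bc}-x_{bd}=x_{abc}-x_{abd},$$
which is (a). The neighbours of $v$ come in pairs $u,v-u$, whose projections to $v^\perp$ are $\pm\ve_q$ with $q\in S$. The corresponding faces of type $A_2$ are $[q,S\setminus q]$ and $[\varnothing,S\setminus q]$. The neighbours orthogonal to $\theta(v)$ are those with $q\in\{a,b\}$, and for them $\rho=\ve_c-\ve_d$. For $q=d$ the root $\rho$ is $\ve_a-\ve_c$ or $\ve_b-\ve_c$, and for $q=c$ it is $\ve_a-\ve_d$ or $\ve_b-\ve_d$. This gives (b) and (c). The two equalities in Lemma~\ref{four} give (d).
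\end{proof}

\begin{lemma}\label{equator}
We may assume that $\theta(v)=2e_4$ for all twelve $v\in V$ orthogonal to $e_4$.
\end{lemma}
\begin{proof}
Choose a linear functional $f$ that is constant on $P_0$ but not on $P_1$, and consider $f(x(u))$ as a function on $V_1$. The set $V_1$ is the vertex set of a cross-polytope. Each of its $16$ facets consists of the four neighbours in $V_1$ of some $v\in V_2\cup V_3$. Label these neighbours by $a,b,c,d$ as in the last proof. By Lemma~\ref{four} and \eqref{three}, our function takes the same value at $c$, at $d$, and at one of $a,b$.

Adjacent facets share three vertices, so this majority value is the same for all facets. Take $v_0\in V_1$ at which the value is different. In every facet containing it, $v_0$ is labelled $a$ or $b$. In other words, $v_0\perp\theta(v)$ for all neighbours $v$ of $v_0$.

Using the Weyl group and then a signed permutation of $e_1,e_2,e_3$, we arrange that $\theta(v_0)=2e_4$ and $v_0=e_1+e_2$. Call $v\perp e_4$ \emph{good} if $\theta(v)=2e_4$. The neighbours $v=e_1\pm e_3$ and $v=e_2\pm e_3$ of $v_0$ are good, since (b) gives $\theta(v)=\rho(v_0,v)=\theta(v_0)$. By (b) and (c), a weight $v\perp e_4$ is good if it has two good neighbours whose sum is not $v$. This applies first to $\pm(e_1-e_2)$, then to $-e_1\pm e_3$ and $-e_2\pm e_3$, and finally to $-e_1-e_2$.
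\end{proof}

Put $\delta=e_1+e_2+e_3$.

\begin{lemma}\label{upper}
After changing the signs of some of $e_1,e_2,e_3$ we have
$$\theta(e_4\pm e_i)=e_4\mp\delta,\qquad\rho(e_4+e_i,e_4-e_j)=2e_m,\qquad\theta(e_1-e_4)=e_4+\delta.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{equator} and (b),
\begin{equation}\label{down}
\rho(u,v)\not\perp e_4\quad\text{whenever }u\perp e_4.
\end{equation}
Call the six weights $e_4\pm e_i$ \emph{upper}, and consider $v=e_4+e_1$. The roots orthogonal to $v$ are $2e_2$, $2e_3$ and $(-1,\pm1,\pm1,1)$. If $\theta(v)=2e_2$, then $\rho(e_1+e_3,v)=2e_2$ by (b), contrary to \eqref{down}. The root $2e_3$ is excluded similarly. Up to the signs of $e_2$ and $e_3$, we therefore have $\theta(v)=e_4-\delta$. By (b),
$$\rho(e_4+e_2,v)=\rho(e_4+e_3,v)=\theta(v).$$

The root $\rho(e_1+e_3,v)$ is one of $2e_2$, $(-1,1,1,1)$ and $(-1,-1,1,1)$. The first is excluded by \eqref{down}, and the second is orthogonal to $\theta(v)$, so it is the third. The reflection in $\theta(v)$ sends $e_1+e_3$ to $e_4-e_2$ and $(-1,-1,1,1)$ to $2e_3$. By (d), and by the same argument with $e_2$ and $e_3$ exchanged,
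$$\rho(e_4-e_2,v)=2e_3,\qquad\rho(e_4-e_3,v)=2e_2.$$

This reasoning applies to every upper $v$. Let $\Delta(v)\ni v$ be the set of the three upper weights orthogonal to $\theta(v)$. For an upper neighbour $u$ of $v$, we have shown that $\rho(u,v)=\theta(v)\not\perp e_4$ if $u\in\Delta(v)$, and $\rho(u,v)\perp e_4$ otherwise. As $\rho$ is symmetric, $u\in\Delta(v)$ implies $\theta(u)=\theta(v)$. So the triples $\Delta(v)$ partition the upper weights. After sign changes they are $\{e_4+e_i\}$ and $\{e_4-e_i\}$, which gives the first two formulas.

Finally, $\rho(e_1-e_j,e_1+e_4)=e_4-\delta$ for $j=2,3$ by (b). Property (d) at $e_1-e_j$ gives $\rho(e_1-e_j,e_1-e_4)=e_4+\delta$, and (c) gives the third formula.
\end{proof}

We now write out the resulting linear relations. Put
$$y_i^\pm=x(e_4\pm e_i),\qquad d_i=y_i^+-y_i^-,\qquad s^\pm=x(e_4\pm\delta)-x(2e_4),$$
and let $\tau=\tau_1e_1+\tau_2e_2+\tau_3e_3$ denote a vector with all $\tau_i=\pm1$. Flatness of the faces of the weights $\pm e_i\pm e_j$ gives a single vector $t$ such that
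\begin{equation}\label{r1}
x(p+e_4)-x(p-e_4)=t\qquad\text{for all }p=\pm e_i\text{ and all }p=\tau.
\end{equation}
Flatness of the faces of the upper weights gives
\begin{equation}\label{r2}
x\bigl(\pm(e_i+e_j)\bigr)=y_m^\mp+s^\pm,\qquad x(\pm2e_m)=x\bigl(e_4\pm(e_m-e_i-e_j)\bigr)+s^\pm.
\end{equation}
The formula $\rho(e_4+e_i,e_4-e_j)=2e_m$ means that
$$x(e_4+e_i-e_j+e_m)-x(e_4+e_i-e_j-e_m)=d_m.$$
These steps connect the six vectors $\tau\ne\pm\delta$, so for some vector $\gamma$
\begin{equation}\label{r3}
x(e_4+\tau)=y_1^{\tau_1}+y_2^{\tau_2}+y_3^{\tau_3}+\gamma\qquad(\tau\ne\pm\delta).
\end{equation}
Lastly, flatness of the face of $e_1-e_4$ gives
\begin{equation}\label{r4}
x(\delta-e_4)-x(-2e_4)=x(e_1+e_3)-x(-e_2-e_4)=s^++t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{classD}]
We use the standard decompositions
\begin{align*}
L_{\om_1}\otimes L_{\om_2}\otimes L_{\om_3}&=L_{\om_1+\om_2+\om_3}\oplus L_{2\om_1}\oplus L_{2\om_2}\oplus L_{2\om_3}\oplus L_{\om_0}^{\oplus2}\oplus\mathbb C,\\
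L_{\om_0}\otimes L_{\om_m}&=L_{\om_0+\om_m}\oplus\Lambda^3L_{\om_m}\oplus L_{\om_m}.
\end{align*}
They show that a root has multiplicity $12-3-2=7$ in $L_{\om_1+\om_2+\om_3}$, and that a weight from $V_m$ has multiplicity $10-3-1=6$ in $L_{\om_0+\om_m}$.

The following eight sums lie in $\Pi_{\om_1+\om_2+\om_3}$ and have weight $2e_4$:
\begin{align*}
Z_{ij}&=y_i^-+y_j^++x(e_i-e_j)\qquad(i\ne j),\\
H^\pm&=y_1^\mp+y_2^\mp+x\bigl(\pm(e_1+e_2)\bigr)=y_1^\mp+y_2^\mp+y_3^\mp+s^\pm.
\end{align*}
The point $x(2e_4)+y_i^\pm$ is a vertex of $P_0+P_i$, because the two weights lie in a common closed Weyl chamber. The point $x(2e_4)+x(e_i-e_j)$ is a vertex of $P_0+P_m$, because its terms are the two points in the face of $(e_4+e_i)+(e_4-e_j)$ with weights orthogonal to $\rho=2e_m$. By locality, $x(2e_4)+Z_{ij}$ is a vertex of the full sum. So $Z_{ij}$ is a vertex of $P_1+P_2+P_3$ and has only one decomposition. Hence the six $Z_{ij}$ differ from each other and from $H^\pm$. Since the multiplicity is $7$, we get $H^+=H^-$, and we call this point $H$.

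The equality $H^+=H^-$ says that $s^+-s^-=d_1+d_2+d_3$. So the span $W$ of $t,s^+,s^-,d_1,d_2,d_3$ has dimension at most $5$.

Let $N_m$ be the set of points $z$ of weight zero with $z+y_m^+\in\Pi_{\om_0+\om_m}$. It has six elements. Put $K=x(2e_4)-t$ and $K'=x(2e_4)+s^++s^-$. By \eqref{r1}--\eqref{r3},
\begin{align*}
K+y_m^+&=x(2e_4)+x(e_m-e_4),\\
K'+y_m^+&=x(e_4+\delta)+x(-e_i-e_j),\\
H+\gamma+y_m^+&=x(2e_m)+x(e_4-e_m),\\
Z_{ij}+\gamma+y_m^+&=x(e_4-e_i+e_j+e_m)+x(e_i-e_j).
\end{align*}
Thus $Z_{ij}+\gamma\in N_m$. Moreover, each of $N_1,N_2,N_3$ contains the set $N_0$ formed by $K$, $K'$, $H+\gamma$ and the four points of weight zero in $\Pi_{\om_0}$.

By \eqref{r1}--\eqref{r4}, for every root $\alpha$ the point $x(\alpha)$ is congruent modulo $W$ to $K$ or to $H+\gamma$. So the image of $P_0$ modulo $W$ is the convex hull of the image of $N_0$. This image has dimension at least $9-5=4$, so $N_0$ meets at least five cosets of $W$.

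The points $K$ and $K'$ lie in the same coset, and they are distinct. Indeed, by \eqref{r1} and \eqref{r2}, the six-dimensional space parallel to $P_1$ is spanned by $t,s^+,s^-,d_1$ and two more vectors, so $t+s^++s^-\ne0$. Therefore $|N_0|\ge6$, and $N_0=N_1=N_2=N_3$. This set of six elements contains the seven distinct points $H+\gamma$ and $Z_{ij}+\gamma$, a contradiction.
\end{proof}

\end{document}
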